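\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\Real{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Recurrent Lorentzian Weyl spaces via the Bianchi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikarev, Galaev and Schneider proved that a non-closed Lorentzian Weyl structure with recurrent curvature has, in dimension at least 4, an explicit local form depending on one function of one variable. Their proof relies on the classification of the holonomy algebras of Lorentzian Weyl connections. We give a short proof that uses no classification. The Bianchi identities produce a parallel distribution of space-like lines whose orthogonal leaves are flat, and the local form then comes from one ordinary differential equation. The same method gives the local form in dimension 3, with one of its arbitrary functions removed.
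\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of dimension $n+2\geq 3$ with a conformal class $c$ of Lorentzian metrics. A torsion-free connection $\nabla$ makes $(M,c,\nabla)$ a Weyl manifold if
\begin{equation}\label{nablag}
\nabla g=-2\omega_g\otimes g,\qquad g\in c,
\end{equation}
for some 1-forms $\omega_g$. These satisfy $\omega_{e^{2f}g}=\omega_g-df$, so the Faraday form $\Omega=d\omega_g$ does not depend on $g$. The manifold is \emph{non-closed} if $\Omega$ is not identically zero. It is \emph{recurrent} if there is a smooth 1-form $\theta$ such that the curvature $R$ of $\nabla$ satisfies
\begin{equation}\label{nablaR}
\nabla R=\theta\otimes R.
\end{equation}
Our purpose is to give a short proof of the main result of Dikarev, Galaev and Schneider \cite[Theorem~1]{DGS}.

\begin{theorem}\label{ThMain}
Every point of a non-closed recurrent Lorentzian Weyl manifold $(M,c,\nabla)$ of dimension $n+2\geq 4$ has a neighborhood with coordinates $t,v,x^1,\dots,x^{n-1},u$ on which the Weyl structure is represented by
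$$h=(dt)^2+e^{2G}\Big(2dvdu+\sum_{i=1}^{n-1}(dx^i)^2\Big),\qquad \omega_h=-\partial_tG\,dt,$$
\begin{equation}\label{funG}
G=-\ln|u+\psi(t)|+\tfrac12\ln|\psi'(t)|,
\end{equation}
for a function $\psi$ whose derivative has no zeros. Moreover, $\nabla R=-3\omega_h\otimes R$.
\end{theorem}

The only earlier proof known to us is the one in \cite{DGS}. It starts from the list of holonomy algebras of Lorentzian Weyl connections and their spaces of curvature tensors \cite{Dik}, and examines the list case by case. For the one surviving algebra it takes coordinates from the description of Weyl spaces with parallel spinors \cite{DG}. It then computes $R$ and $\nabla R$ and simplifies the metric by several changes of coordinates.

We replace the results of \cite{Dik,DG} and the case analysis by two propositions, proved in Section~\ref{sec:distr}. The first is \cite[Proposition~1]{DGS}, for which we give a direct argument.

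\begin{prop}\label{PropSym}
On a non-closed Lorentzian Weyl manifold, $\nabla R$ is not identically zero.
\end{prop}

Write $\flat$ and $\sharp$ for lowering and raising an index with some $g\in c$. We call $\Omega$ \emph{null} if at each point
\begin{equation}\label{null}
\Omega=e^\flat\wedge p^\flat,\qquad g(e,e)=1,\quad g(e,p)=g(p,p)=0,\quad p\neq0.
\end{equation}

\begin{prop}\label{PropL}
Under the hypotheses of Theorem~\ref{ThMain}, the form $\Omega$ is null, and there is a parallel distribution $\Ll\subset(\ker\Omega)^\bot$ of space-like lines such that $R(X,Y)=0$ for all $X,Y\in\Ll^\bot$.
\end{prop}

In Section~\ref{sec:local} we deduce Theorem~\ref{ThMain} by transporting flat coordinates on one leaf of $\Ll^\bot$ along $\Ll$. Apart from linear algebra, the whole proof uses only the Ricci and Bianchi identities, the Frobenius theorem, and the existence of affine coordinates for a flat torsion-free connection.

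Section~\ref{sec:dim3} is not needed for Theorem~\ref{ThMain}. It shows that the same lemmas settle the remaining dimension. Here and below a dot stands for $\partial_u$.

\begin{theorem}\label{ThDim3}
Every point of a non-closed recurrent Lorentzian Weyl manifold of dimension $3$ has a neighborhood with coordinates $v,x,u$ on which the Weyl structure is represented by one of the following pairs:
\begin{itemize}
\item $g=2dvdu+e^{-2F}(dx)^2$, $\ \omega_g=\dot Fdu$, where $F=F(x,u)$ and $\partial_x\dot F$ has no zeros;
\item $g=2dvdu+(dx)^2+\big(vx+\frac1{12}x^4+C(u)x\big)(du)^2$, $\ \omega_g=x\,du$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~8]{DGS} in a slightly sharper form. There the second family contains a further function $a(u)$, with $\omega_g=a(u)x\,du$. We obtain $a\equiv1$ by a choice of the metric in $c$. The rescaling involved depends on $u$, whereas the study of the coordinate freedom of this family in \cite{DGS} considers constant rescalings. Both the family and the freedom to rescale it appear in the work of Calderbank and Dunajski on scalar-flat Einstein-Weyl spaces \cite{CD}.

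Several ideas used below are known. The identity $\theta\wedge R=0$ is the classical tool for recurrent metrics \cite{Walker}. The space of all 1-forms $\beta$ with $\beta\wedge R=0$ is used for Levi-Civita connections by Senovilla \cite{Sen24,Sen26}, and its analogue for the conformal curvature tensor is the Olszak distribution \cite{Olszak}. The local product form of a reducible Weyl connection is due, in Riemannian signature, to Belgun and Moroianu \cite{BM}, who also use the fact that a non-trivial parallel density of non-zero weight forces $\Omega=0$. The final integration of $\ddot G=\dot G^2$ and the normalization of $t$ follow \cite{DGS}. We prove everything that we need from these sources.

\section{The parallel distributions of recurrent Lorentzian Weyl spaces}\label{sec:distr}

From now on $(M,c,\nabla)$ is non-closed and recurrent, $g\in c$, and $\omega=\omega_g$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and let endomorphisms act on tensors as derivations. For any tensor field $T$ the Ricci identity gives
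\begin{equation}\label{Ricci}
\nabla T=\beta\otimes T\quad\Longrightarrow\quad R(X,Y)\cdot T=d\beta(X,Y)\,T.
\end{equation}
If $T$ is a function, the conclusion reads $T\,d\beta=0$. For $T=g$ it says that $R(X,Y)-\Omega(X,Y)\id$ is skew-symmetric, that is,
\begin{equation}\label{RZZ}
g(R(X,Y)Z,Z)=\Omega(X,Y)\,g(Z,Z).
\end{equation}
Hence $\tr R(X,Y)=(n+2)\Omega(X,Y)$, and so
\begin{equation}\label{nablaOmega}
\nabla\Omega=\theta\otimes\Omega.
\end{equation}

By \eqref{nablag}, \eqref{nablaR} and \eqref{nablaOmega}, parallel transport along any curve preserves each of $g$, $R$ and $\Omega$ up to a positive factor. Therefore $\Omega$ has no zeros, and it is null as soon as \eqref{null} holds at one point. For the same reason
$$\Pi=(\ker\Omega)^\bot\qquad\text{and}\qquad \Dd=\{\beta^\sharp\mid\beta\wedge R=0\}$$
are parallel distributions. Here $(\beta\wedge R)(X,Y,Z)$ is the cyclic sum of $\beta(X)R(Y,Z)$. The second Bianchi identity together with \eqref{nablaR} states that
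\begin{equation}\label{Bianchi2}
\theta^\sharp\in\Dd.
\end{equation}
We will use that the operators $R(X,Y)$ preserve every parallel distribution. The signature enters through one fact: if $p\neq0$ is isotropic, then every vector of $p^\bot$ outside $\Real p$ is space-like. In particular, no plane is totally isotropic.

\begin{lem}\label{LemBianchi}
Let $\beta\neq0$ be a covector with $\beta\wedge R=0$. Then $\Pi$ is a plane containing $\beta^\sharp$. If $\ker\Omega$ contains a non-isotropic vector, which is always the case for $n\geq2$, then $\Omega$ is null and $\beta^\sharp$ is space-like.
\end{lem}

\begin{proof}
Let $E=\ker\beta$. The hypothesis gives $R(X,Y)=0$ for $X,Y\in E$. Its trace is $\beta\wedge\Omega=0$, so $\Omega=\beta\wedge\alpha$ for some $\alpha$. Thus $\Pi$ is spanned by $\beta^\sharp$ and $\alpha^\sharp$, and $\Pi^\bot=\ker\Omega$ is an $n$-dimensional subspace of $E$. For $n\geq2$ it is not totally isotropic.

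Let $Z\in\Pi^\bot$ be non-isotropic, let $Y\in\Pi\cap E$, and let $X$ be arbitrary. The first Bianchi identity gives
$$g(R(X,Y)Z,Z)+g(R(Y,Z)X,Z)+g(R(Z,X)Y,Z)=0.$$
The second term is zero because $Y,Z\in E$. The third is zero because $R(Z,X)Y\in\Pi$. So $\Omega(X,Y)=0$ by \eqref{RZZ}, and we have shown that
$$\Pi\cap E\subset\Pi^\bot.$$
Since $\Pi$ is not totally isotropic, $\Pi\not\subset E$. Hence $\Pi\cap E$ is an isotropic line $\Real p$, and $\Pi\subset p^\bot$. It follows that $E\neq p^\bot$. Thus $\beta^\sharp$ lies in $p^\bot$ but not in $\Real p$, so it is space-like. Finally, $\Omega$ is a non-zero multiple of $\beta\wedge p^\flat$, so it is null.
\end{proof}

To apply the lemma with $\beta=\theta$ we need one point where $\theta\neq0$. Such a point will come from a restriction on $d\theta$.

Suppose that $\Omega$ is null, as in \eqref{null}. Then the plane $\Pi=\langle e,p\rangle$ and the line $\Real p=\Pi\cap\Pi^\bot$ are parallel. The bivector $e\wedge p$ is $\Omega$ with both indices raised, so
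\begin{equation}\label{bivector}
\nabla(e\wedge p)=(\theta+4\omega)\otimes(e\wedge p).
\end{equation}
From \eqref{RZZ}, and then from \eqref{Ricci} applied to $e\wedge p$, we get
\begin{equation}\label{Rep}
R(X,Y)e\in\Omega(X,Y)e+\Real p,\qquad R(X,Y)p=(d\theta+3\Omega)(X,Y)\,p.
\end{equation}
Choose an isotropic vector $q$ with $g(q,p)=1$ and $g(q,e)=0$, and put
$$A=R(e,q),\qquad N=R(p,q).$$

\begin{lem}\label{LemKappa}
Suppose that $\Omega$ is null and that $d\theta+3\Omega=\kappa\Omega$ for a function $\kappa$. Then
$$Np=0,\qquad Ne=\kappa p,\qquad Nq=-\kappa e,\qquad \kappa(1-2\kappa)=0.$$
\end{lem}

\begin{proof}
We have $\Omega(X,p)=0$ and $\Omega(X,q)=g(X,e)$. So $N$ is skew-symmetric, and \eqref{Rep} gives
$$Np=0,\qquad Ne\in\Real p,\qquad Ap=\kappa p,\qquad Ae\in e+\Real p.$$
Take the scalar product of the Bianchi identity $NX+R(q,X)p+R(X,p)q=0$ with $q$. By \eqref{Rep} and \eqref{RZZ} the result is $g(NX,q)=\kappa\,g(X,e)$. Hence $Ne=\kappa p$ and $Nq=-\kappa e$.

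Since $d\theta(p,q)=0$, formula \eqref{Ricci} gives $N\cdot R=0$. Therefore
$$0=(N\cdot R)(e,q)=[N,A]-R(Ne,q)-R(e,Nq)=NA-AN-\kappa N.$$
Applying this to $e$ we obtain $(\kappa-\kappa^2-\kappa^2)p=0$.
\end{proof}

{\bf Proof of Proposition \ref{PropSym}.}
Suppose that \eqref{nablaR} holds with $\theta=0$. Define the skew-symmetric endomorphism $\Phi\neq0$ by $g(\Phi X,Y)=\Omega(X,Y)$. Then $\nabla\Phi=2\omega\otimes\Phi$, so $d\tr\Phi^k=2k(\tr\Phi^k)\,\omega$. By \eqref{Ricci}, $(\tr\Phi^k)\,\Omega=0$ for all $k\geq1$. Hence $\Phi$ is nilpotent.

At any point take a non-zero vector $p\in\ker\Phi\cap\im\Phi$. It is isotropic, since $\im\Phi=(\ker\Phi)^\bot$. The endomorphism induced by $\Phi$ on the Euclidean space $p^\bot/\Real p$ is skew-symmetric and nilpotent, hence zero. So $\Omega$ restricts to zero on $p^\bot$, which means that $\Omega=e^\flat\wedge p^\flat$ for some $e\notin\Real p$. From $\Phi p=0$ we get $g(e,p)=0$. Thus $\Omega$ is null, and Lemma~\ref{LemKappa} applies with $\kappa=3$. This contradicts $\kappa(1-2\kappa)=0$. \qed

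\medskip

{\bf Proof of Proposition \ref{PropL}.}
By Proposition~\ref{PropSym} and \eqref{Bianchi2}, the parallel distribution $\Dd$ is non-zero at some point, hence at every point. By Lemma~\ref{LemBianchi}, $\Omega$ is null, $\Dd$ lies in the plane $\Pi$, and all non-zero vectors of $\Dd$ are space-like. Since $\Pi$ contains the isotropic vector $p$, the rank of $\Dd$ is one. By the definition of $\Dd$ we have $R(X,Y)=0$ for $X,Y\in\Dd^\bot$. So we may take $\Ll=\Dd$. \qed

\section{The local form in dimension at least four}\label{sec:local}

Put $g_0=2dvdu+\sum_{i=1}^{n-1}(dx^i)^2$ and $\partial_i=\partial_{x^i}$. Neighborhoods are shrunk whenever necessary. The next lemma allows $n=1$, which will be used in Section~\ref{sec:dim3}.

\begin{lem}\label{LemCoord}
Let $n\geq1$ and suppose that the conclusion of Proposition~\ref{PropL} holds. Then near any point the Weyl structure is represented, in suitable coordinates, by
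\begin{equation}\label{product}
g=e^{-2G}(dt)^2+g_0,\qquad\omega_g=\dot G\,du,\qquad G=G(t,u),
\end{equation}
where $\dot G$ and $\partial_t\dot G$ have no zeros.
\end{lem}

\begin{proof}
The distributions $\Ll$ and $\Ll^\bot$ are complementary. They are parallel, hence integrable. So a neighborhood of the point is a product $I\times S$, where $I$ is an interval with coordinate $t$, the field $\partial_t$ spans $\Ll$, and the slices $\{t\}\times S$ are tangent to $\Ll^\bot$. We identify $S$ with the slice $t=0$ through the point. If $Y$ is a vector field lifted from $S$, then
\begin{equation}\label{mixed}
\nabla_{\partial_t}Y=\nabla_Y\partial_t\in\Ll^\bot\cap\Ll=0.
\end{equation}

The restriction of $\nabla$ to $S$ is flat and torsion-free. It preserves the Lorentzian conformal class of $S$ and the isotropic line $\Real p\subset\Ll^\bot$. Hence $S$ has affine coordinates $\bar v,\bar x^i,\bar u$ such that $\partial_{\bar v}\in\Real p$ and the parallel metric $2d\bar vd\bar u+\sum(d\bar x^i)^2$ lies in its conformal class. Translate them so that $\bar u=-1$ at our point. The inversion
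$$\bar u=-\frac1u,\qquad\bar x^i=\frac{x^i}u,\qquad\bar v=v+\frac1{2u}\sum_{i=1}^{n-1}(x^i)^2$$
brings this metric to the form $u^{-2}g_0$, and $\partial_v=\partial_{\bar v}$. (This step serves only to make $\dot G$ non-zero.)

By \eqref{mixed} the fields $\partial_v,\partial_i,\partial_u$ are parallel along the $t$-lines. So on every slice $g_0$ lies in the induced conformal class and $\partial_v$ spans $\Real p$. Thus $c$ is represented by $g=e^{-2G}(dt)^2+g_0$ for some function $G$ on $I\times S$. Since $\Pi=\langle\partial_t,\partial_v\rangle$, the form $\Omega$ is proportional to $dt\wedge du$. Now \eqref{nablag} and \eqref{mixed}, applied to $g(\partial_v,\partial_u)=1$ and $g(\partial_t,\partial_t)=e^{-2G}$, give
$$\omega_g(\partial_t)=0,\qquad\omega_g(Y)=Y(G),\qquad\text{hence}\qquad\Omega(\partial_t,Y)=\partial_tY(G).$$
On $S$ we have $\omega_g=-du/u$, because $u^{-2}g_0$ is parallel there. So for $Y=\partial_v$ and $Y=\partial_i$ the function $Y(G)$ is independent of $t$ and vanishes at $t=0$. This proves \eqref{product}. Finally, $\dot G(0,u)=-1/u\neq0$, and $\Omega=\partial_t\dot G\,dt\wedge du$ has no zeros.
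\end{proof}

For any pair of the form \eqref{product}, the covariant derivatives of the coordinate fields are
\begin{equation}\label{table}
\begin{gathered}
\nabla_{\partial_t}\partial_t=-(\partial_tG)\,\partial_t,\qquad
\nabla_{\partial_u}\partial_u=2\dot G\,\partial_u,\\
\nabla_{\partial_u}\partial_i=\nabla_{\partial_i}\partial_u=\dot G\,\partial_i,\qquad
\nabla_{\partial_i}\partial_i=-\dot G\,\partial_v,
\end{gathered}
\end{equation}
and the others are zero. Indeed, these formulas define a torsion-free connection satisfying \eqref{nablag}, and there is only one such connection.

\medskip

{\bf Proof of Theorem \ref{ThMain}.}
By Proposition~\ref{PropL} and Lemma~\ref{LemCoord} we may assume \eqref{product}. Since $n\geq2$, the coordinate $x^1$ is present. The fields $\partial_u,\partial_1$ lie in $\Ll^\bot$, so
$$0=R(\partial_u,\partial_1)\partial_u=\nabla_{\partial_u}(\dot G\,\partial_1)-\nabla_{\partial_1}(2\dot G\,\partial_u)=(\ddot G-\dot G^2)\,\partial_1.$$
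As $\dot G\neq0$, this says that $\partial_u(-1/\dot G)=1$. Hence, for some functions $\psi(t)$ and $b(t)$,
$$\dot G=-\frac1{u+\psi},\qquad G=-\ln|u+\psi|+b,\qquad\partial_t\dot G=\frac{\psi'}{(u+\psi)^2}.$$
In particular $\psi'$ has no zeros. Introduce a coordinate $\tau(t)$ by $(d\tau/dt)^3=e^{-2b}|\psi'|$. Then
$$e^{-2G}(dt)^2=\frac{(u+\psi)^2}{|d\psi/d\tau|}\,(d\tau)^2.$$
This changes $G$ only by a function of $t$. So, after renaming $\tau$ as $t$, we have \eqref{product} with $G$ given by \eqref{funG}. The metric $h=e^{2G}g$ has the stated form, and $\omega_h=\dot G\,du-dG=-\partial_tG\,dt$.

It remains to find $\theta$. We now have $\Omega=\pm e^{2G}dt\wedge du$, while \eqref{table} gives $\nabla dt=\partial_tG\,dt\otimes dt$ and $\nabla du=-2\dot G\,du\otimes du$. By \eqref{nablaOmega},
$$\theta=2\,dG+\partial_tG\,dt-2\dot G\,du=3\,\partial_tG\,dt=-3\omega_h,$$
as required. \qed

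\medskip

The global metric of \cite[Proposition~3]{DGS} follows at once.

\begin{cor}
If the manifold in Theorem~\ref{ThMain} is simply connected, then up to a constant factor exactly one metric $h\in c$ satisfies $\nabla R=-3\omega_h\otimes R$.
\end{cor}

\begin{proof}
By the theorem, $\theta+3\omega_g$ is closed for any $g\in c$. The metric $e^{2f}g$ has the required property if and only if $3\,df=\theta+3\omega_g$.
\end{proof}

\section{The local form in dimension three}\label{sec:dim3}

{\bf Proof of Theorem \ref{ThDim3}.}
Here $\ker\Omega$ is a line, and $\Omega$ is null exactly when this line is isotropic. If it were not isotropic, Lemma~\ref{LemBianchi} with $\beta=\theta$, at a point provided by Proposition~\ref{PropSym}, would give a contradiction. So $\Omega$ is null, and we take a local frame $p,e,q$ as in Section~\ref{sec:distr}.

By \eqref{Rep}, the form $\varphi=d\theta+3\Omega$ is the restriction of $R$ to the parallel line $\Real p$. Hence $\nabla\varphi=\theta\otimes\varphi$. Suppose that $\varphi$ and $\Omega$ are linearly independent at some point. The space of 2-forms on a 3-dimensional Minkowski space has no totally isotropic plane, so some combination $\sigma$ of $\varphi$ and $\Omega$ with constant coefficients has $g(\sigma,\sigma)\neq0$ there. Since $d(g(\sigma,\sigma))=g(\sigma,\sigma)(2\theta+4\omega)$, formula \eqref{Ricci} gives $d\theta=-2\Omega$ at that point. Then $\varphi=\Omega$ there, a contradiction. Thus $\varphi=\kappa\Omega$, and by Lemma~\ref{LemKappa} and continuity either $\kappa\equiv0$ or $\kappa\equiv\frac12$.

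The skew-symmetric operator $R(e,p)$ annihilates $p$. It also annihilates $q$, since the Bianchi identity gives $R(e,p)q=Ap-Ne=0$. Its rank is even, so $R(e,p)=0$. As $A-\id$ is skew-symmetric, there is a function $s$ such that
\begin{equation}\label{A}
Ap=\kappa p,\qquad Ae=e+sp,\qquad Aq=(2-\kappa)q-se.
\end{equation}

{\bf Case 1.} Let $\kappa=0$. Then $N=0$, so $R=\Omega\otimes A$, and $A$ is parallel by \eqref{nablaR} and \eqref{nablaOmega}. Its eigenspace $\Ll=\Real(e+sp)$ for the eigenvalue $1$ is a parallel space-like line in $\Pi$. The plane $\Ll^\bot$ contains $p\in\ker\Omega$, so $\Omega$ and $R$ vanish on it. Lemma~\ref{LemCoord} gives the first pair, with $x=t$ and $F=G$.

\medskip

{\bf Case 2.} Let $\kappa=\frac12$. Then $d\theta=-\frac52\Omega$, so locally we can choose $g$ with $\theta=-\frac52\omega$. We take the frame $p,e,q$ for this metric. The operators $A$ and $N$ are linearly independent, and
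$$0=(\theta\wedge R)(p,e,q)=\theta(p)A-\theta(e)N.$$
Hence $\omega=x\,p^\flat$ for some function $x$. Since $\Pi$ and $\Real p$ are parallel, \eqref{nablag} and \eqref{bivector} give
$$\nabla e=\omega\otimes e+\gamma\otimes p,\qquad\nabla p=\tfrac12\,\omega\otimes p$$
for a 1-form $\gamma$. The tensor $\nabla p^\flat=-\frac32x\,p^\flat\otimes p^\flat$ is symmetric, so $p^\flat=du$ for some function $u$. Then $\omega=x\,du$ and $e^\flat\wedge du=\Omega=dx\wedge du$. Adding a multiple of $p$ to $e$, and changing $q$, $\gamma$ and $s$ accordingly, we arrange that $e^\flat=dx$. The symmetry of $\nabla dx=-x\,du\otimes dx+\gamma\otimes du$ now forces
$$\gamma=-x\,dx+k\,du$$
for some function $k$. Therefore $[p,e]=\nabla_pe-\nabla_ep=0$, and there is a function $v$ with $p(v)=1$ and $e(v)=0$. In the coordinates $v,x,u$ we have $p=\partial_v$, $e=\partial_x$ and
$$g=2dvdu+(dx)^2+H(du)^2.$$
For $Y=p$ and $Y=e$ we have $\omega(Y)=0$, so $Y(H)=2g(\nabla_{\partial_u}Y,\partial_u)$. This gives $\partial_vH=x$ and $\partial_xH=2k$. Since $q-\partial_u\in\Real p$ and $R(e,p)=0$,
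$$Ae=R(\partial_x,\partial_u)e=\nabla_{\partial_x}(xe+kp)+\nabla_{\partial_u}(xp)=e+\big(\partial_xk-\tfrac12x^2\big)p,$$
that is, $2s=\partial_x^2H-x^2$. On the other hand, $A\cdot R=-\frac52R$ by \eqref{Ricci}, so \eqref{A} gives
$$-\tfrac52A=(A\cdot R)(e,q)=-R(Ae,q)-R(e,Aq)=-\tfrac52A-sN.$$
Hence $s=0$, and $H=vx+\frac1{12}x^4+C(u)x+B(u)$. Replacing $v$ by $v+w(u)$ with $2\dot w=-B$ removes $B$ and changes only $C$. This is the second pair. \qed

\end{document}
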